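# Closed, simple and algebraic mKdV loop solutions in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travelling waves of the modified Korteweg–de Vries (mKdV) equation are the curvatures of rigidly moving plane curves, called loops. This paper determines which closed loops are simple and which periodic rotating loops are algebraic. Up to similarity, the non-circular closed rotating loops form one analytic arc for each rational number Θ ≠ 1. Simple loops occur only for Θ = 1/m with m ≥ 2. On each of these arcs they fill a single interval of angular speeds, which ends at a unique loop with self-contact. The algebraic loops are the closed rational cosine loops together with exactly one rational cn loop for each rational Θ in (0,1). For every m ≥ 2, exactly one simple loop is algebraic.

## 1. Introduction

The curve flow

$$z_t=(\tfrac12\kappa^2+i\kappa_s)z_s \tag{1.1}$$

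in the complex plane preserves the arclength $s$, and its curvature satisfies the mKdV equation $\kappa_t=\frac32\kappa^2\kappa_s+\kappa_{sss}$ [6, 14]. The curves that move rigidly are those whose curvature is a travelling wave. The closed ones are also the equilibria of an elastic ring under uniform pressure [15], with the pressure playing the role of the angular speed.

Anco and Maan [1] recently worked out the loop belonging to each type of travelling wave. They showed that a periodic rotating loop closes when a certain elliptic integral is a rational multiple of $2\pi$, and they explored this condition graphically. Their criterion does not describe the solution set, nor which closed loops are free of self-intersections. The latter are the ones that can bound a vortex patch or an electron droplet.

The aim here is to settle both questions, and to find all loops that share with the closed rational cosine loops of [1] the property of being algebraic curves. The main results, for non-circular loops up to similarity, are these.

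- The closed rotating loops form one analytic arc $\mathcal C_\Theta$ for each rational $\Theta\neq1$, where $2\pi\Theta$ is the turning of the tangent over one period of the curvature (Theorem 1).
- Only the arcs $\mathcal C_{1/m}$, $m\ge2$, contain simple loops. As the angular speed increases at fixed length, convexity, star-shapedness and simplicity are lost in this order, and none is regained. The location of the first self-contact is found for every $m$ (Theorem 2).
- The arc $\mathcal C_\Theta$ contains exactly two algebraic loops if $0<\Theta<1$, one if $\Theta\le0$, and none if $\Theta>1$. Each $\mathcal C_{1/m}$ contains exactly one simple algebraic loop (Theorem 3).

Closed loops have a long history, surveyed in [17]. Arreaga, Capovilla, Chryssomalakos and Guven [2] mapped their branches, largely numerically, and gave a sufficient condition for simplicity. Musso [13] proved the existence of a one-parameter family for each symmetry order. Representation formulas and results on the global solution structure are due to Watanabe and Takagi [16] and to Murai, Matsumoto and Yotsutani [11, 12]. Hauser, Scharrer and West [8] proved uniqueness for each number of periods when the wave speed is zero and the turning number is one. Theorem 1 overlaps with these works. It is given a short proof covering all turning numbers, since the other two theorems rest on it.

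Theorems 2 and 3 are the principal contributions. Contact pressures were computed numerically for individual modes by Flaherty, Keller and Rubinow [5] and by Djondjorov, Vassilev and Mladenov [4]. I know of no earlier proof, for general $m$, that contact occurs at a unique pressure and that no simple ring exists beyond it. Algebraic examples go back to Greenhill [7], the simplest being Kiepert's trefoil [9, 17], but I know of no earlier classification. The period condition behind Theorem 3 is related to the critical points of Green functions on tori [3, 10], although those results are not used. No step below relies on numerical computation.

Section 2 gives a normal form for the periodic waves and differentiates their period integrals. Section 3 reduces self-intersections to the behaviour of one angle. Section 4 states and proves the three theorems, and section 5 has some concluding remarks. The polynomial identities that are needed are collected in an appendix.

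## 2. Periodic travelling waves and period integrals

A travelling wave $\kappa=K(s+ct)$ satisfies

$$K''+gK=C_1,\qquad g=\tfrac12K^2-c, \tag{2.1}$$

with $C_1$ constant. A closed loop other than a circle has non-constant periodic curvature, so only such waves will be considered. Similarities and changes of the arclength parameter act by $K(s)\to\pm\rho K(\pm\rho s+s_0)$.

### 2.1. A normal form

**Lemma 1.** *Up to these transformations, the non-constant periodic solutions of (2.1) are given without repetition by*

$$K=a+2u,\quad u=\cos\varphi,\quad \varphi'=\sqrt D,\quad \varphi(0)=0,\quad D=(a+u)^2+h, \tag{2.2}$$

*where either $h>0$, $a\ge0$, or $h\le0$, $a>1+\sqrt{-h}$. Moreover,*

$$c=\tfrac12a^2+1-h,\qquad C_1=a(1+h),\qquad g=2u^2+2au+h-1. \tag{2.3}$$

*Proof.* By the first integral of (2.1), $K'^2$ is a quartic in $K$ with leading coefficient $-\frac14$ and no cubic term. Normalize the extreme values of $K$ to be $a\pm2$ with $a\ge0$. Then, for a unique $h$,

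$$K'^2=\tfrac14\big(4-(K-a)^2\big)\big((K+a)^2+4h\big)=4(1-u^2)D .$$

The solution is periodic exactly when $D>0$ on $[-1,1]$, which gives the stated range. Comparing coefficients gives (2.3). ∎

In the terminology of [1], the rational cn, rational cosine and rational dn waves have $h>0$, $h=0$ and $h<0$. The cnoidal waves have $a=0$, and the dnoidal waves have $h=-1$.

Let $T$ be the period of $K$, let $\langle\cdot\rangle$ denote the mean with respect to $s$, and put

$$\vartheta=\int_0^\varphi\frac{K\,d\varphi}{\sqrt D},\qquad \Theta=\frac1\pi\int_0^\pi\frac{K\,d\varphi}{\sqrt D}. \tag{2.4}$$

One special wave will be needed twice. At $(a,h)=(2,3)$ one has $K'^2=\frac14K(64-K^3)$, and integration gives

$$K^3=64\cos^2(\tfrac34\vartheta),\qquad \Theta(2,3)=\tfrac23 . \tag{2.5}$$

Its loop is Kiepert's trefoil.

### 2.2. Period integrals

The following notation is used throughout:

$$v=a^2+h-1,\qquad \Delta=v^2+4h=D(1)D(-1)>0,$$

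$$S=\frac{1-u^2}{D},\qquad \beta=\langle S\rangle,\qquad Z(s)=\int_0^s(S-\beta)\,ds,$$

$$Y=v+2h\beta,\qquad N=1+h\beta^2,\qquad \Gamma=a^2(1-\beta)-2Y,$$

$$W=2-v-(v+2h)\beta=2N-(1+\beta)Y .$$

The polynomial $E=uD+(1-u^2)(a+u)=au^2+(v+2)u+a$ satisfies

$$\frac{dS}{du}=-\frac{2E}{D^2},\qquad \frac{d}{d\varphi}\frac{\sin\varphi}{\sqrt D}=\frac{E}{D^{3/2}} . \tag{2.6}$$

Since $E(\pm1)=\pm D(\pm1)$, it has exactly one root $u_0$ in $(-1,1)$. There $S$ takes its maximum $S_0$. Identity (A.1) gives

$$S'^2=4SU,\qquad U=1-vS-hS^2 .$$

Hence $S$ increases from $0$ to $S_0$ on $[0,T/4]$ and is symmetric about $T/4$. It follows that

$$Z\le0\ \text{ on }[0,T/4],\qquad Z(T/4)=0 . \tag{2.7}$$

Also $S_0$ is the least positive root of $U$, so $v+2hS_0=\sqrt\Delta$.

**Lemma 2.** *(i) $\langle g\rangle=h(1+2\beta)-1=Y-a^2$.*

*(ii) Regarded as functions of $(v,h)$, the quantities $T$ and $\beta$ satisfy*

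$$2\Delta\,\partial_v\ln T=-Y,\qquad 2\Delta\,\partial_h\ln T=v\beta-2, \tag{2.8}$$

$$\Delta\beta_v=h\beta^2+v\beta-1,\qquad v\beta_v+2h\beta_h=-\beta . \tag{2.9}$$

*In particular, $\beta_v\ge-1/(4h)$ when $h>0$.*

*(iii) $N>0$ always, and $Y>0$ for $h\le0$. For $h>0$, $Y$ has the sign of $v+\lambda\sqrt h$, where $\lambda>0$ is a constant.*

*Proof.* Integration by parts gives

$$\oint\frac{(a+u)\cos\varphi}{\sqrt D}\,d\varphi=h\oint\frac{\sin^2\varphi}{D^{3/2}}\,d\varphi=h\beta T,$$

which proves (i).

For (ii), take a contour around $[0,S_0]$ and set

$$J_k=\oint S^{k-1/2}U^{-1/2}dS,\qquad I_k=\oint S^{k-1/2}U^{-3/2}dS .$$

Then $T=J_0$, $\beta=J_1/J_0$, $\partial_vJ_k=\frac12I_{k+1}$ and $\partial_hJ_0=\frac12I_2$. Integrating $d(S^{1/2}U^{-1/2})$ and $d(S^{3/2}U^{-1/2})$ gives $I_0+hI_2=0$ and $3I_1-2vI_2-hI_3=0$. Since $J_k=I_k-vI_{k+1}-hI_{k+2}$, these relations yield $J_0=-vI_1-2hI_2$ and $J_1=-2I_1+vI_2$. Therefore

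$$\Delta I_1=-vJ_0-2hJ_1,\qquad \Delta I_2=vJ_1-2J_0 .$$

This proves (2.8) and the first equation in (2.9). The second expresses the homogeneity $\beta(\rho v,\rho^2h)=\beta(v,h)/\rho$.

For $h\le0$, the bound $\beta<S_0$ gives $Y\ge\sqrt\Delta$ and $N\ge1+hS_0^2=S_0\sqrt\Delta$. For $h>0$, the ratio $J_1/J_0$ is defined for all real $v$, with $Y_v\ge\frac12$ and with $Y>0$ at $v=0$. So $Y$ has a single zero, which by homogeneity lies at $v=-\lambda\sqrt h$. ∎

Let $h_*\in(0,1)$ be the root of $h+\lambda\sqrt h=1$.

### 2.3. Deformations at fixed turning

From here on the independent parameters are $(a,h)$, unless stated otherwise.

**Lemma 3.** *The derivatives of $\Theta$ are*

$$2\pi\Delta\,\Theta_a=T(1+h)Y,\qquad 4\pi\Delta\,\Theta_h=TaW . \tag{2.10}$$

*Hence the vector field*

$$\delta=2(1+h)Y\,\partial_h-aW\,\partial_a$$

*preserves $\Theta$. At fixed $\varphi$, it satisfies*

$$\delta\vartheta=-C_1Z+\Gamma\frac{\sin\varphi}{\sqrt D},\qquad \delta\ln T=-(1+\beta)Y . \tag{2.11}$$

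*Proof.* The integrands of $\vartheta_a$ and $\vartheta_h$ are $(h-u(a+u))D^{-3/2}$ and $-\frac12KD^{-3/2}$. By (A.2), (A.3) and (2.6),

$$\Delta\vartheta_a=(1+h)\int_0^s(v+2hS)\,ds-a(v+2h)\frac{\sin\varphi}{\sqrt D},$$

$$2\Delta\vartheta_h=a\int_0^s\big(2-v-(v+2h)S\big)\,ds-2(1+h)\frac{\sin\varphi}{\sqrt D}.$$

Taking $\varphi=\pi$ gives (2.10). The two integrals equal $Ys+2hZ$ and $Ws-(v+2h)Z$, so the formula for $\delta\vartheta$ follows from (A.4). The formula for $\delta\ln T$ follows from (2.8) and (A.5), using $\delta v=2(1+h)Y-2a^2W$. ∎

## 3. Loops arising from periodic waves

Equation (2.1) implies $\big((g+iK')e^{i\vartheta}\big)'=iC_1e^{i\vartheta}$.

If $C_1=0$, the unit tangent is therefore a constant multiple of $g-iK'$, and the loop closes exactly when $\langle g\rangle=0$. By Lemma 2, this never happens for $h=-1$, and it happens for $a=0$ only at $h=h_*$. This loop is Euler's figure eight.

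If $C_1\ne0$, the loop rotates with angular speed $C_1$ and is given by the known formula [1, 2]

$$z=\frac{g+iK'}{C_1}\,e^{i\vartheta}. \tag{3.1}$$

Writing $z=re^{i\psi}$ and using $\bar zz'=(K'+ig)/C_1$, one finds

$$K=\tfrac12C_1r^2+\text{const},\qquad \psi'=\frac{g}{C_1r^2}. \tag{3.2}$$

Also $z(-s)=\overline{z(s)}$ and $z(s+T)=e^{2\pi i\Theta}z(s)$. So the loop is closed exactly when $\Theta=n/m$, with $n,m$ coprime and $m\ge1$. It then has length $mT$, turning number $n$, and signed area $mT\langle g\rangle/(2C_1)$.

**Lemma 4.** *On a closed rotating loop, each $s\in(0,T/2)$ with $\psi(s)\in\frac\pi m\mathbb Z$ gives exactly $m$ double points. They are transversal if and only if $g(s)\neq0$. There are no other multiple points, except possibly the centre.*

*Proof.* By (3.2), $r$ is strictly monotone on $[0,T/2]$. For $s\in(0,T/2)$, the loop meets the circle of radius $r(s)$ at $2m$ parameter values, with polar angles $\pm\psi(s)+2\pi j/m$. These coincide, in pairs, exactly when $\psi(s)\in\frac\pi m\mathbb Z$. The two branches are then mirror images in a radial line. Since $r'\ne0$, they are tangent only if $\psi'=0$. A non-zero extreme radius is attained $m$ times, at distinct points. ∎

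Suppose now that $C_1>0$. Then $z(0)>0$ is an outermost point. On $(0,T/2)$ one can write $g+iK'=C_1re^{-i\chi}$ with $0<\chi<\pi$, so that

$$\psi=\vartheta-\chi,\qquad r\psi'=\cos\chi,\qquad r\chi'=Kr-\cos\chi . \tag{3.3}$$

Let $g_0=1+h-2a$ be the value of $g$ at $s=T/2$. The loop passes through the centre exactly when $g_0=0$. The angle $\psi$ starts at $0$, and

$$\lim_{s\uparrow T/2}\psi=\pi\Theta,\quad \pi\Theta-\tfrac\pi2,\quad \pi\Theta-\pi\qquad\text{for}\quad g_0>0,\quad g_0=0,\quad g_0<0 . \tag{3.4}$$

## 4. Closed mKdV loop solutions

### 4.1. Families of closed loops

Let $\mathcal C_\Theta$ denote a level set of $\Theta(a,h)$ in the region $a>0$. For a closed rotating loop, let $p$ and $A$ be the angular speed and signed area after rescaling to length $2\pi$. Thus $p=C_1\ell^3$, where $\ell=mT/(2\pi)$.

**Theorem 1.** *Up to similarity, the non-circular closed loops are the figure eight and the points of $\mathcal C_\Theta$ for rational $\Theta\ne1$. Each of these sets is a single analytic arc, namely:*

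1. *for $\Theta>1$, a graph $a=a(h)$ over $h<-1$;*
2. *for $0<\Theta<1$, a graph over $h>-1$;*
3. *for $\Theta=0$, a graph over $-1<h<h_*$;*
4. *for $\Theta<0$, two graphs, over $(-1,h_\Theta]$ and $(0,h_\Theta]$, joined at some $h_\Theta\in(0,h_*)$.*

*On every graph, $A$ is strictly increasing in $h$. In cases 2 and 3, $Y>0$ and $p$ is strictly decreasing in $h$. In case 2, the rescaled loop tends to an $n$-fold circle as $h\to\infty$, and $p\to n(m^2-n^2)$.*

*Proof.* Fix $h$ and vary $a$, using (2.10) and Lemma 2(iii). In all cases $\Theta\to1$ as $a\to\infty$.

Let $h=-d^2$ with $d\ge0$. If $d=1$, then $\Theta\equiv1$. Otherwise $\Theta$ is strictly monotone. As $a\downarrow1+d$, the integral (2.4) diverges at $\varphi=\pi$, where $K\to d-1$. So $\Theta$ takes each value in $(1,\infty)$ once if $h<-1$, and each value in $(-\infty,1)$ once if $-1<h\le0$.

Let $h>0$, so that $\Theta(0,h)=0$. For $h\ge h_*$, $\Theta$ increases from $0$ to $1$. For $h<h_*$, it decreases to a negative minimum $\mu(h)$, attained where $Y=0$, and then increases to $1$. At the minimum $W=2N>0$, so $\mu'(h)=\Theta_h>0$. As $h\uparrow h_*$, the minimum point tends to $a=0$, so $\mu\to0$. As $h\downarrow0$, $\mu\to-\infty$, because $\Theta(a,0)$ is unbounded below.

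The gradient of $\Theta$ does not vanish where $C_1\ne0$, since $Y$ and $W$ have no common zero. The implicit function theorem now gives cases 1–4, with $Y>0$ in cases 1–3.

By (2.3) and (2.11),

$$\delta\ln p=2Y-W-3(1+\beta)Y=-2(N+\beta Y),$$

which proves the monotonicity of $p$.

After rescaling, the energy $\mathcal E=\frac12\oint K^2ds$ equals $2pA+2\pi c\ell^2$. Equation (2.1) says that the loop is critical for $\mathcal E+pA$ at fixed length, so $\delta\mathcal E=-p\,\delta A$. Using $pA=\pi\ell^2\langle g\rangle$ and (A.7), this gives

$$3p\,\delta A=-2\pi\ell^2\big(\langle g\rangle\,\delta\ln p+\delta c+2c\,\delta\ln T\big)=12\pi\ell^2NY .$$

Hence $dA/dh=2\pi\ell^2N/((1+h)p)>0$ wherever $Y\ne0$.

Finally, $\Theta(\alpha\sqrt h,h)\to\alpha/\sqrt{1+\alpha^2}$ as $h\to\infty$. By monotonicity in $a$, it follows in case 2 that

$$a/\sqrt h\to\Theta/\sqrt{1-\Theta^2}. \tag{4.1}$$

Then $T\sim2\pi/\sqrt{a^2+h}$, so $\ell K\to n$ uniformly and $p\to n(m^2-n^2)$. ∎

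### 4.2. Simple loops

A simple loop will be called star-shaped if its polar angle about the centre is strictly monotone.

**Theorem 2.** *Every non-circular simple closed loop lies on an arc $\mathcal C_{1/m}$ with $m\geq2$. For each $m\ge2$ there are speeds*

$$m^2-1<p_1<p_2<p_3,$$

*attained on $\mathcal C_{1/m}$, such that the loop of speed $p$ on this arc is*

- *convex if and only if $p\le p_1$;*
- *star-shaped if and only if $p\le p_2$;*
- *simple if and only if $p<p_3$.*

*At $p=p_3$ the loop touches itself tangentially. For $m=2$ the only contact point is the centre. For $m\ge3$ there are exactly $m$ contact points, one on each open segment from the centre to an outermost point. For $p>p_3$ the loop has a transversal self-crossing.*

The main difficulty is the regime

$$h>0,\qquad 0<a<2,\qquad c>0,\qquad g_0>0 . \tag{4.2}$$

Here $K$ changes sign on $(0,T/2)$, while $g$ is positive at both ends. So $g$ has exactly two zeros $s_+<s_-$, at which $K=\pm\sqrt{2c}$. The polar angle rises to $\psi_+=\psi(s_+)$, falls to $\psi_-=\psi(s_-)$, and rises again to $\pi\Theta$.

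For $\Theta=1/m$, simplicity can fail in two ways. A lobe can close its neck ($\psi_-=0$), or neighbouring lobes can meet ($\psi_+=\pi/m$). The next lemma shows that the second event cannot come first.

**Lemma 5.** *Under conditions (4.2), $\ \psi_+<\pi\Theta-\psi_-<\pi/2$.*

*Proof.* By (3.2), $g/C_1=G(r)$ is an even quartic in $r$ with leading coefficient $C_1/8$, and $G'(r)=Kr$. For fixed $\chi$, put $f(r)=G(r)-r\cos\chi$. At a point of the loop with this value of $\chi$, equations (3.3) give

$$f(r)=0,\qquad f'(r)=Kr-\cos\chi=r\chi' .$$

On $[s_-,T/2]$ one has $K<0$ and $\cos\chi\ge0$. So $\chi$ decreases from $\pi/2$ to $0$, and the radius is a function $r_-(\chi)$ with $f'(r_-)<-\cos\chi$. Therefore

$$\pi\Theta-\psi_-=\int_0^{\pi/2}\frac{\cos\chi}{|f'(r_-)|}\,d\chi<\frac\pi2 .$$

Now take a point of $[0,s_+]$, with radius $r_+$ and angle $\chi\in[0,\pi/2]$. The quartic $f$ has the roots $r_+>r_-(\chi)$ and no cubic term. Its remaining factor is thus $r^2+(r_++r_-)r+\text{const}$, which gives

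$$f'(r_+)+f'(r_-)=\tfrac14C_1(r_+-r_-)^2(r_++r_-)>0 . \tag{4.3}$$

Hence $f'(r_+)>|f'(r_-)|$. So $\chi$ increases from $0$ to $\pi/2$ on $[0,s_+]$, and

$$\psi_+=\int_0^{\pi/2}\frac{\cos\chi}{f'(r_+)}\,d\chi<\pi\Theta-\psi_- . \qquad ∎$$

The following lemma is the key step. It shows that an open neck varies monotonically along the arc.

**Lemma 6.** *Under conditions (4.2), if $\psi_-\ge0$ then $\delta\psi_->0$.*

*Proof.* At $s_-$ one has $\psi_-=\vartheta-\pi/2$, and $\varphi$ is determined by $g=0$. Since $g_\varphi=-2K\sin\varphi$ and $\vartheta_\varphi=K/\sqrt D$,

$$\delta\psi_-=\delta\vartheta+\frac{\delta g}{|K'|},\qquad |K'|=2\sin\varphi\sqrt D .$$

The variations on the right are taken at fixed $\varphi$, so $\delta g=2(1+h)Y-2aWu$. By (2.11) and (A.6),

$$|K'|\,\delta\psi_-=C_1Q,\qquad Q=2a-(1+\beta)K-|K'|Z, \tag{4.4}$$

evaluated at $s_-$, where $K<0$. If $s_-\le T/4$, then $Q>0$ by (2.7).

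It remains to estimate $Z$ on $(T/4,T/2)$. There $u<u_0$, and $u_0<0$ because $E(0)=a>0$. Since $S$ has its maximum at $u_0$,

$$S_0D-(1-u^2)=(1+S_0)(u-u_0)^2,\qquad u_0=-S_0(a+u_0). \tag{4.5}$$

Put $K_0=a+2u_0$ and

$$H=\frac{K_0-K}{|K'|}=\frac{u_0-u}{\sqrt{(1-u^2)D}} .$$

Differentiation with respect to $s$ gives

$$H'=1+(u_0-u)\Big(\frac{a+u}{D}-\frac{u}{1-u^2}\Big).$$

Combining this with (4.5),

$$H'-\frac S{S_0}=-u\,(u_0-u)\Big(\frac1{S_0D}+\frac1{1-u^2}\Big)>0 .$$

Therefore $Z'=S-\beta\le(S_0-\beta)S/S_0\le(S_0-\beta)H'$. Both $Z$ and $H$ vanish at $T/4$, so $|K'|Z\le(S_0-\beta)(K_0-K)$. Substitution into (4.4) yields

$$Q\ \ge\ \big[2a-(S_0-\beta)K_0\big]+(1+2\beta-S_0)|K| . \tag{4.6}$$

By (4.5), $K_0=(a+u_0)(1-S_0)$ with $0<a+u_0<a$. If $S_0\ge1$, then $K_0\le0$. If $S_0<1$, then $(S_0-\beta)K_0<a$. In both cases the bracket in (4.6) is positive.

The hypothesis $\psi_-\geq0$ controls the other term. It gives $\psi\ge0$ on $[0,T/2]$, where $r$ decreases. Hence

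$$\frac{T\langle g\rangle}{2C_1}=\int_0^{T/2}r^2\psi'\,ds=r^2\psi\Big|_{s=T/2}-\int_0^{T/2}(r^2)'\psi\,ds>0 .$$

Lemma 2(i) now gives $1+2\beta>1/h\ge S_0$. So $Q>0$. ∎

*Proof of Theorem 2.* A simple closed curve has turning number $n=\pm1$. This excludes the figure eight and all $\Theta>1$. So $h>-1$ and $C_1>0$. The loop runs counterclockwise at its outermost point $z(0)$, so $n=1$ and $m\ge2$.

Parametrize $\mathcal C_{1/m}$ by $h>-1$. On this arc $\delta$ is a positive multiple of $d/dh$. An elementary fact will be used repeatedly: a function on an interval whose derivative is positive at each of its zeros has at most one zero.

*Convexity.* Where $a=2$, one has $W=-(1+h)(1+3\beta)$, so $\delta a>0$. By (2.5) and the monotonicity of $\Theta(\cdot,3)$, one has $a(3)<2$, while $a\to\infty$ by (4.1). So there is $h_1>3$ such that $a\ge2$ exactly for $h\ge h_1$. Since $\min K=a-2$ and $n=1$, these are the convex loops. They are simple, and by rotational symmetry they are star-shaped.

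*Star-shapedness.* Let $h\le h_1$. Where $c=0$, identity (A.8) with $\epsilon=a^2/2\le2$ gives

$$-\tfrac12\delta c=8\epsilon+(2-\epsilon)(2+3\epsilon)\beta>0 .$$

Also $c=3-h_1<0$ at $h_1$, and $c>0$ for $h\le1$. So $c$ has a single zero $h_2\in(1,h_1)$.

For $h_2\le h\le h_1$, one has $g_0>0$, and $g\ge0$ with isolated zeros. By (3.2), (3.4) and Lemma 4, the loop is simple and star-shaped. For $h<h_2$, $g$ is negative where $K=0$, so the loop is not star-shaped.

*Passage through the centre.* Let $h\le h_2$. Where $g_0=0$,

$$\delta g_0=2a(2Y+W)=2a^2\big(2+a+(2-a)\beta\big)>0 .$$

Now $g_0>0$ at $h_2$, whereas $g_0=1-2a<0$ at $h=0$. So $g_0$ has a single zero $h_0\in(0,h_2)$.

For $h<h_0$, the quadratic $g(u)$ has exactly one zero in $(-1,1)$. So $\psi$ first rises and then falls to $\pi/m-\pi<0$. By Lemma 4 there is a transversal crossing.

*Contact for $m\ge3$.* On $h_0<h<h_2$, conditions (4.2) hold. By Lemmas 4 and 5, there are three possibilities:

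- if $\psi_->0$, the loop is simple;
- if $\psi_-=0$, it has exactly the $m$ tangential double points stated in the theorem;
- if $\psi_-<0$, it has a transversal crossing.

As $h\uparrow h_2$, $\psi_-$ tends to an interior value of the increasing polar angle of a star-shaped loop, which is positive. As $h\downarrow h_0$, one has $s_-\to T/2$, and so

$$\psi_-=\vartheta(s_-)-\frac\pi2\ \longrightarrow\ \frac\pi m-\frac\pi2<0 .$$

By Lemma 6, $\psi_-$ has a single zero $h_3\in(h_0,h_2)$. At $h=h_0$ itself, $m$ branches pass through the centre with directions spaced by $2\pi/m$, so two of them cross transversally.

*Contact for $m=2$.* Lemma 5 gives $\psi_->0$ and $\psi_+<\pi/2$ throughout $(h_0,h_2)$. These loops are simple, and we put $h_3=h_0$.

At $h_0$, the angle $\psi$ rises to $\psi_+$ and then falls to the limit $0$. Here $G(0)=0$, so (4.3) holds with $r_-=0$. It gives $f'(r_+)>\cos\chi$, whence $\psi_+<\pi/2$. The only multiple point is therefore the centre, where the two tangents are opposite.

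Since $p$ decreases with $h$ to the limit $m^2-1$, the theorem follows with $p_j=p(h_j)$. ∎

**Remark.** By Theorems 1 and 2, a non-circular simple loop is determined up to congruence by $m$, its length, and either its area or its angular speed.

### 4.3. Algebraic loops

A loop is algebraic if it lies in the zero set of a non-zero real polynomial.

**Theorem 3.** *Up to similarity, the algebraic rotating loops with non-constant periodic curvature are all closed, and they consist of:*

1. *one rational cosine loop ($h=0$) for each rational $\Theta<1$;*
2. *one rational cn loop ($h>0$) for each rational $\Theta\in(0,1)$.*

*Those of type 2 with $\Theta=1/m$ are simple and star-shaped. None of the others is simple.*

*Proof.* On a short arc of an algebraic loop, $e^{i\vartheta}$ and $K$ are algebraic functions of a Cartesian coordinate. Since $K$ is not constant, $e^{i\vartheta}$ is algebraic in $u$. The converse follows from (3.1) and analyticity. An algebraic function has finitely many branches, so $\Theta$ must be rational. Assume this from now on.

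*The case $h=0$.* Here $\Theta=2-a/\sqrt{a^2-1}$ and

$$\vartheta=2\varphi-2(2-\Theta)\arctan\Big(\sqrt{\tfrac{a-1}{a+1}}\,\tan\tfrac\varphi2\Big).$$

So $e^{i\vartheta}$ is algebraic, which gives the loops of type 1.

*The period condition.* For $h\ne0$, the curve $w^2=(1-u^2)D$ has genus one. The differential $d\vartheta=-K\,du/w$ has just two poles, which are simple, lie at infinity, and have residues $\pm2i$.

The function $e^{i\vartheta}$ is algebraic exactly when all periods of $d\vartheta$ lie in $2\pi\mathbb Q$. Indeed, this is necessary for finite branching, and it makes a power of $e^{i\vartheta}$ meromorphic on the curve.

The rational homology is spanned by the cycle over $[-1,1]$, whose period is $2\pi\Theta$, and by a cycle on which $u$ is real and $w$ is imaginary. The period of the latter is imaginary modulo $2\pi\mathbb Z$. So the loop is algebraic exactly when this imaginary part vanishes.

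*The case $h=-d^2<0$.* The second cycle lies over $d-a\le u\le-1$. Put $k=d-1$, which is non-zero because $C_1\ne0$, and write $K=k+\eta$. Then $|\eta|\le a-1-d$ and

$$16|w|^2=\big((a-1-d)^2-\eta^2\big)\big((a+1+d)^2-(2k+\eta)^2\big).$$

Of the two points $\pm\eta$, the one with the sign of $k$ carries the larger weight $1/|w|$. Hence $\int K\,du/|w|$ has the sign of $k$, and the loop is not algebraic.

*The case $h>0$.* The second cycle lies over $|u|\ge1$ and is indented at the poles. The imaginary part of its period is $\pm2\Lambda$, where

$$\Lambda=\int_1^\infty\frac{F(u)\,du}{\sqrt{u^2-1}},\qquad F(u)=\frac{a+2u}{\sqrt{(a+u)^2+h}}+\frac{a-2u}{\sqrt{(a-u)^2+h}} .$$

The same function gives $\pi\Theta=\int_0^1F\,du/\sqrt{1-u^2}$.

For $u>0$, $F$ has the sign of $a^2+2h-2u^2$. This is clear for $u\le a/2$, and for $u>a/2$ it follows from

$$(2u+a)^2D(-u)-(2u-a)^2D(u)=4au\,(a^2+2h-2u^2).$$

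Thus $\Theta\le0$ forces $a^2+2h<2$, and then $\Lambda<0$. Only $0<\Theta<1$ remains.

Let $\tilde T$ be the mass of the measure $du/|w|$ on $|u|>1$, and let $\tilde\beta<0$ be the mean of $S$ with respect to it. Define $\tilde Y,\tilde W$ by replacing $\beta$ with $\tilde\beta$. On this set,

$$\frac{E\,du}{D|w|}=d\sqrt{\frac{u^2-1}{D}},$$

and the integrals over the two half-lines cancel. So (A.2) and (A.3) give, as in Lemma 3,

$$\Delta\Lambda_a=\tilde T(1+h)\tilde Y,\qquad 2\Delta\Lambda_h=\tilde Ta\tilde W . \tag{4.7}$$

With (A.4), this yields

$$\delta\Lambda=C_1\tilde T(\beta-\tilde\beta)>0 .$$

Hence $\Lambda$ is strictly increasing in $h$ along $\mathcal C_\Theta$.

As $h\downarrow0$, $a$ tends to some $a_0>1$. Then $F$ develops a negative non-integrable singularity at $u=a_0$, so $\Lambda\to-\infty$.

As $h\to\infty$, put $u=\tau\sqrt h$. By (4.1), $F$ converges locally uniformly to a continuous function of $\tau$ that is positive at $\tau=0$, and $F=O(1/\tau)$ uniformly for large $\tau$. The measure becomes $d\tau/\sqrt{\tau^2-1/h}$ on $\tau>1/\sqrt h$, so $\Lambda\to+\infty$. Thus $\Lambda$ has exactly one zero, which gives the loop of type 2.

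*Simplicity.* By Theorem 2, only $\Theta=1/m$ needs to be considered. The loop of type 1 is not simple, since $0<h_0$. For the loop of type 2, it suffices to show that $\Lambda<0$ at $h=h_2$. That point lies on the parabola $c=0$, where

$$h=1+\epsilon,\qquad v=3\epsilon,\qquad \epsilon=\tfrac12a^2\in(0,2).$$

On this parabola $\Lambda$ vanishes at $\epsilon=0$, where $F\equiv0$. It also vanishes at $\epsilon=2$, since $e^{i\vartheta}$ is algebraic there by (2.5). In between, (4.7) and (A.8) show that $d\Lambda/da$ has the sign of

$$b(\epsilon)+\tilde\beta,\qquad b(\epsilon)=\frac{8\epsilon}{(2-\epsilon)(2+3\epsilon)} .$$

The denominator of $b$ is at most $16/3$, so

$$b'(\epsilon)=\frac{8(4+3\epsilon^2)}{(2-\epsilon)^2(2+3\epsilon)^2}\ge\frac98 .$$

By (2.6) and (A.1), $|du/w|=|dS|/(2\sqrt{|S|U})$. As $u$ runs over $|u|>1$ through infinity, $S$ covers twice the interval between $0$ and the negative root of $U$. So $\tilde\beta=J_1/J_0$ for a contour around that interval, and the proof of (2.9) applies to $\tilde\beta$. With partial derivatives taken in $(v,h)$,

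$$\frac{d\tilde\beta}{d\epsilon}=3\tilde\beta_v+\tilde\beta_h=\frac{(6h-v)\tilde\beta_v-\tilde\beta}{2h}\ge-\frac{6h-v}{8h^2}\ge-\frac34 .$$

Hence $b+\tilde\beta$ is strictly increasing. So $\Lambda$ first decreases and then increases between its two zeros, and it is negative for $0<\epsilon<2$. The zero of $\Lambda$ on $\mathcal C_{1/m}$ therefore has $h>h_2$, and this loop is simple and star-shaped. ∎

## 5. Concluding remarks

The closure condition for mKdV loops has been solved globally, and the simple and algebraic solutions have been identified. For an elastic ring of length $2\pi$ and unit stiffness, Theorem 2 says that the $m$-th buckling mode has exactly one embedded equilibrium for each pressure in $(m^2-1,p_3)$, and none at any other pressure.

Two questions are left open. One is whether $p_3$ increases with $m$, as the computed contact pressures in [4, 5] suggest. The other is how the number of double points, which Lemma 4 expresses through the polar angle, varies along the non-simple part of each arc.

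## Appendix: Polynomial identities

With the notation of section 2, the following are identities in the independent variables $a,h,u,\beta$. Each is verified by expanding both sides, using $a^2=v+1-h$.

$$E^2=D^2-v(1-u^2)D-h(1-u^2)^2, \tag{A.1}$$

$$\Delta\big(h-u(a+u)\big)=(1+h)\big[vD+2h(1-u^2)\big]-a(v+2h)E, \tag{A.2}$$

$$-\Delta K=a\big[(2-v)D-(v+2h)(1-u^2)\big]-2(1+h)E, \tag{A.3}$$

$$(v+2h)Y+2hW=\Delta,\qquad a^2(v+2h)W-2(1+h)^2Y=\Delta\Gamma, \tag{A.4}$$

$$a^2W+(1+h)(v\beta-2-Y)=-\Delta(1+\beta), \tag{A.5}$$

$$2\Gamma(1-u^2)-2aWu+2(1+h)Y=C_1\big[2a-(1+\beta)K\big]-\Gamma g, \tag{A.6}$$

$$2(Y-a^2)(N+\beta Y)+a^2W+2(1+h)Y+2c(1+\beta)Y=6NY. \tag{A.7}$$

In addition, when $c=0$ and $\epsilon=\frac12a^2$,

$$(1+h)Y+\epsilon W=8\epsilon+(2-\epsilon)(2+3\epsilon)\beta . \tag{A.8}$$
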